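\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\AAA}{{\mathbb A}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GG}{{\mathbb G}}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\main}{{\rm main}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
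\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\title{Murphy's law for Cartwright-Sturmfels ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The theory of Cartwright-Sturmfels ideals grew out of the study of the Hilbert scheme $H_{d,n}$ of the diagonal in $(\PP^{d-1})^n$. All the ideals parametrized by $H_{d,n}$ are radical and Cohen-Macaulay, and their local cohomology modules have the same Hilbert functions. We prove that the scheme $H_{d,n}$ itself is as singular as possible: every singularity of finite type over $\ZZ$ occurs on it, up to smooth factors. This holds already for any fixed $d\geq 3$, and also for any fixed sufficiently large $n$. We then determine the singularities of the main component, which is a compactification of $\PGL_d^n/\PGL_d$. They are all the singularities that an integral scheme flat over the base can have.
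\end{abstract}

\maketitle

\section*{Introduction}

Cartwright and Sturmfels \cite{CS} studied the scheme $H_{d,n}$ of the $\ZZ^n$-graded ideals which have the Hilbert function of the ideal of $2$-minors of a generic $d\times n$ matrix, that is, of the diagonal in $(\PP^{d-1})^n$. They discovered that all these ideals have the same radical generic initial ideal, and hence are radical and Cohen-Macaulay. Conca, De Negri, and Gorla turned this phenomenon into the theory of Cartwright-Sturmfels (CS for short) ideals \cite{CDG2}. In \cite{CDG4} they showed that the theory covers binomial edge ideals, closures of linear spaces, and multiview ideals, and they conjectured that the Hilbert function of a CS ideal determines the Hilbert functions of its local cohomology modules. Conca and Varbaro \cite{CV} proved this conjecture.

Much less is known about the way in which CS ideals vary in families. By \cite{CS}, the scheme $H_{d,2}$ is the smooth variety of complete collineations, $H_{2,n}$ is irreducible, and $H_{3,3}$ has seven irreducible components. Ramkumar and Sammartano \cite{RS} proved that Hilbert schemes of $\ZZ^2$-graded CS ideals are smooth and irreducible. Since every point of $H_{d,n}$ is a reduced Cohen-Macaulay scheme, one may hope for some control on the singularities of $H_{d,n}$, or at least on those of its main component. In this paper we prove that no such control exists. Following Vakil \cite{V}, we say that a collection of schemes satisfies \emph{Murphy's law} if every singularity of finite type over $\ZZ$ occurs on one of them, up to smooth morphisms.

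\begin{enumerate}
\item {\bf Projective spaces of fixed dimension.} For every $d\geq 3$, the schemes $H_{d,n}$ with $n\geq 1$ satisfy Murphy's law (Theorem~\ref{fixedd}). For instance, the Hilbert scheme of the diagonal in a product of planes can have generically non-reduced components, and components which exist only in a given characteristic. The bound on $d$ is sharp, because $H_{2,n}$ is irreducible. \medskip

\item {\bf A fixed number of factors.} There is an integer $n_0$ such that, for every $n\geq n_0$, the schemes $H_{d,n}$ with $d\geq 1$ satisfy Murphy's law (Theorem~\ref{fixedn}). In the proof we construct a single finitely presented group whose representation schemes satisfy Murphy's law. We do not find the least $n_0$, and in particular the case of three factors remains open. \medskip

\item {\bf The main component.} The closure of the orbit of the diagonal is an integral scheme, so it cannot satisfy Murphy's law in full. We prove that integrality is the only restriction: over $\ZZ$ or over a prime field, every singularity of a reduced, equidimensional, flat scheme occurs on the main component (Theorem~\ref{maincomp}). Again one may fix either $d\geq 3$ or $n\geq n_0$. We also deduce the corresponding statement for the closure of the set of tuples $(g_ug_v^{-1})_{u\neq v}$ in a product of projective spaces of matrices.
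\end{enumerate}

All three results come from Theorem~\ref{local}, which gives explicit equations for $H_{d,n}$ near certain normal crossing schemes attached to subspace arrangements. These are modelled on the special fibers of Mustafin varieties, see \cite{F,CS,CHSW}.

The closest earlier work is due to Lafforgue \cite{L} and to Keel and Tevelev \cite{KT}. They used Mn\"ev's universality theorem to produce arbitrary singularities in thin Schubert cells and in the boundary strata of related compactifications. We also use Mn\"ev's theorem for (1). However, a singular stratum may lie in a smooth scheme, so we have to control all the deformations of our ideals. In (1) and (2) we exclude the deformations which leave the stratum by a monodromy, which plays the role of Friedman's obstruction to $d$-semistability \cite{Fr}. In (3) we keep them, and we identify the main component with a deformation to the normal cone.

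\section{The Hilbert scheme of the diagonal}\label{S1}

Two pointed schemes $(Y,y)$ and $(Y',y')$ are \emph{equivalent} if there is a pointed scheme with smooth morphisms of pointed schemes to both. The points need not be closed. By taking fiber products one sees that this is an equivalence relation. Its classes are the \emph{singularity types} of \cite{V}. Unless we say otherwise, singularity types are of finite type over $\ZZ$.

Let $S=\ZZ[x_{ij}: 1\leq i\leq n,\ 1\leq j\leq d]$ with $\deg x_{ij}=e_i\in\ZZ^n$, and set
$$h(a)=\binom{a_1+\dots+a_n+d-1}{d-1}.$$
The multigraded Hilbert scheme $H_{d,n}$ parametrizes, over any base, the graded ideals $I$ such that $(S/I)_a$ is locally free of rank $h(a)$ for all $a\in\NN^n$, see \cite{HS}. Let $\PP=(\PP^{d-1})^n$. We denote by $\ell_i\subset\cO^d$ the tautological line bundle of the $i$-th factor. It is isomorphic to $\cO(-e_i)$.

The following lemma is in the spirit of \cite{Br,CS}. We include a proof because we also need some degrees outside $\NN^n$.

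\begin{lemma}\label{coh}
Let $K$ be a field and let $X\subseteq\PP_K$ be a closed subscheme with Hilbert polynomial $h$. If $a\in\NN^n$ or $a=e_v-e_u$, then $H^i(\cO_X(a))=0$ for all $i>0$. If $a\in\NN^n$, then the map $S_a\otimes K\to H^0(\cO_X(a))$ is surjective.
\end{lemma}

\begin{proof}
We may assume that $K$ is algebraically closed, and we write $S$ for $S\otimes K$. For $b\in\NN^n$ with $|b|=d-1$ let $P_b=(x_{ij}: j>b_i+1)$. This ideal defines $\PP^b=\prod\PP^{b_i}$. Let $X_0$ be the scheme defined by $J=\bigcap_b P_b$. We first prove the statement for $X_0$.

Order the vectors $b$ lexicographically. If $b'<b$, then $b'_i<b_i$ for some $i<n$. Conversely, if $i<n$ and $b_i>0$, then $b-e_i+e_n<b$. Hence the image of $\bigcap_{b'<b}P_{b'}$ in $S/P_b$ is generated by the product of the variables $x_{i,b_i+1}$ with $i<n$ and $b_i>0$. Call $\epsilon_b$ the degree of this product. Then $S/J$ has a filtration with quotients $(S/P_b)(-\epsilon_b)$. In particular
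$$\dim (S/J)_a=\sum_b\binom{a_n+b_n}{b_n}\prod_{i<n}\binom{a_i+b_i-1}{b_i}=h(a)\qquad\text{for } a\in\NN^n.$$
If $a=e_v-e_u$ we may assume by symmetry that $u=n$. In both cases all the entries of $a-\epsilon_b$ are at least $-1$, so $\cO_{\PP^b}(a-\epsilon_b)$ has no higher cohomology. If $a\in\NN^n$, its space of sections is $(S/P_b)_{a-\epsilon_b}$. This proves the statement for $X_0$.

In general, $X$ degenerates to a Borel fixed subscheme with Hilbert polynomial $h$. The multidegree shows that this subscheme contains every $\PP^b$. Hence it contains $X_0$, and it equals $X_0$ because the Hilbert polynomials agree. Surjectivity amounts to the vanishing of $H^1$ of the twisted ideal sheaf, so both claims follow by semicontinuity.
\end{proof}

Let $X\subseteq\PP_T$ be flat over a scheme $T$, with Hilbert polynomial $h$, and let $\pi:X\to T$ be the projection. For $a$ as in Lemma~\ref{coh}, the sheaf $\pi_*\cO_X(a)$ is locally free of rank $h(a)$ and commutes with base change. For $a\in\NN^n$ it is a quotient of $S_a\otimes\cO_T$. Therefore $H_{d,n}$ coincides, as a scheme, with Grothendieck's Hilbert scheme of the subschemes of $\PP$ with Hilbert polynomial $h$. We will use repeatedly that two flat families with Hilbert polynomial $h$ are equal as soon as one contains the other.

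\begin{prop}\label{matrices}
For $X$ as above, let
$$\cG_{uv}=\{g\in\Mat_d(\cO_T): g\ell_v\subseteq\ell_u \text{ on } X\}.$$
Then $\cG_{uv}$ is a line subbundle of $\Mat_d(\cO_T)$ and commutes with base change. Moreover $\cG_{uu}$ consists of the scalar matrices, and $\cG_{uv}\cG_{vw}\subseteq\cG_{uw}$.
\end{prop}

\begin{proof}
Let $x_i$ be the column with entries $x_{i1},\dots,x_{id}$. A matrix $g$ is in $\cG_{uv}$ if and only if $gx_v=\sigma x_u$ for a section $\sigma$ of $\cO_X(e_v-e_u)$, which is then unique. The entries of $x_v$ are a basis of $\pi_*\cO_X(e_v)$, so every section $\sigma$ arises from a unique $g$. Hence $\cG_{uv}\simeq\pi_*\cO_X(e_v-e_u)$, which is locally free of rank $h(e_v-e_u)=1$ and commutes with base change. The map to $\Mat_d(\cO_T)$ is injective on every fiber, so $\cG_{uv}$ is a subbundle. The remaining claims are clear.
\end{proof}

Fix an index $u$. Where all the $\cG_{uv}$ are generated by invertible matrices $g_v$, the scheme $X$ is contained in the twisted diagonal $\{g_v\ell_v=\ell_u\}$, hence equal to it. So the twisted diagonals form an open subscheme $O\simeq\PGL_d^{n-1}$ of $H_{d,n}$.

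\begin{defn}
Let $\Lambda$ be $\ZZ$ or a prime field. The \emph{main component} $H^{\main}_{d,n}$ over $\Lambda$ is the scheme-theoretic closure of $O\otimes\Lambda$ in $H_{d,n}\otimes\Lambda$.
\end{defn}

\begin{lemma}\label{addfactor}
Every singularity type of $H_{d,n}$ occurs on $H_{d,n+1}$. The same holds for the main components.
\end{lemma}

\begin{proof}
On the open subscheme of $H_{d,n+1}$ where $\cG_{n,n+1}$ is generated by an invertible matrix $g$, the family lies in $\{g\ell_{n+1}=\ell_n\}\simeq(\PP^{d-1})^n$. Hence this open subscheme is $H_{d,n}\times\PGL_d$, and the twisted diagonals in it form $O\times\PGL_d$.
\end{proof}

\section{CS ideals associated to subspace arrangements}\label{S2}

In this section we compute $H_{d,n}$ near the points which come from a subspace arrangement.

Let $\Gamma$ be a finite bipartite graph with vertex classes $\cP$ and $\cL$. Its edges $f=(p,L)$, with $p\in\cP$ and $L\in\cL$, are called \emph{flags}. To every vertex $v$ we assign an integer $\delta_v$ with $0<\delta_v<d$, so that $\delta_p<\delta_L$ for every flag. We regard $d$ and the $\delta_v$ as part of the data $\Gamma$. Let
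$$Z_\Gamma\subseteq\prod_v\Gr(\delta_v,d)$$
be the closed subscheme of the tuples $(W_v)$ such that $W_p\subset W_L$ for every flag.

\begin{defn}
A point $(W_v)$ of $Z_\Gamma$ is \emph{admissible} if the following holds for all distinct, non-adjacent vertices $u,v$. Either $W_u\cap W_v=0$, or $u,v\in\cL$ and $W_u\cap W_v=W_p$ for a common neighbor $p$.
\end{defn}

Let $M\subset\prod\Gr(\delta_v,d)$ be the affine space on which each $W_v$ is the column span of a matrix $\binom{I}{w_v}$. Translating by the generic point of $\GL_d$, we see that every admissible point is equivalent to an admissible point in $M$. For a flag $f=(p,L)$ we use blocks of sizes $\delta_p$, $\delta_L-\delta_p$, $d-\delta_L$ and write
$$w_p=\binom{a}{b},\qquad w_L=(\alpha\ \ \beta),\qquad \varphi_f=b-\alpha-\beta a.$$
The entries of the matrices $\varphi_f$ generate the ideal of $Z_\Gamma\cap M$.

We now introduce a variable $t_v$ for each vertex. For each flag we introduce an invertible variable $m_f$ and a matrix of variables $u_f$ of the same size as $\varphi_f$. Let $E_\Gamma$ be the affine scheme with coordinates $w_v,t_v,m_f^{\pm1},u_f$ and equations
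\begin{equation}\label{eqE}
t_p=m_ft_L,\qquad \varphi_f=t_Lu_f\qquad\text{for every flag } f=(p,L).
\end{equation}
A point of $E_\Gamma$ is called \emph{admissible} if all the $t_v$ vanish at it and $(w_v)$ is an admissible point of $Z_\Gamma$. We set $n=1+|\cP|+|\cL|$, and we index the factors of $\PP$ by $\{0\}\cup\cP\cup\cL$.

\begin{thm}\label{local}
There are an open subscheme $E^\circ\subseteq E_\Gamma$, which contains all the admissible points, and a smooth morphism
$$\Phi:\GL_d^{n-1}\times E^\circ\to H_{d,n}$$
of relative dimension $\sum_v\bigl(2+\delta_v(d-\delta_v)\bigr)$. The preimage of $O$ is the locus where all the $t_v$ are invertible.
\end{thm}

In order to define $\Phi$, consider the $d\times d$ matrices
\begin{equation}\label{normal}
A_v=\begin{pmatrix}I&0\\ w_v&t_vI\end{pmatrix},\qquad
B_v=\begin{pmatrix}t_vI&0\\ -w_v&I\end{pmatrix}.
\end{equation}
They satisfy $A_vB_v=B_vA_v=t_vI$. For a flag $f=(p,L)$, a matrix $C_f$, and a unit $m_f$, consider the equations
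\begin{equation}\label{eqC}
A_LC_f=A_p,\qquad C_fB_p=m_fB_L.
\end{equation}
The first one determines the first two block rows of $C_f$. The second one then gives $t_p=m_ft_L$ and determines the last two blocks of the third row. Hence
$$C_f=\begin{pmatrix}I&0&0\\ a&t_pI&0\\ u_f&-m_f\beta&m_fI\end{pmatrix}$$
for some $u_f$. Substituting, the only remaining condition is $\varphi_f=t_Lu_f$. So $E_\Gamma$ is the scheme of the solutions of \eqref{eqC}, with $A_v$ and $B_v$ of the form \eqref{normal}. Let $X\subseteq\PP\times E_\Gamma$ be the closed subscheme defined by
\begin{equation}\label{eqX}
A_v\ell_v\subseteq\ell_0,\qquad B_v\ell_0\subseteq\ell_v,\qquad C_f\ell_p\subseteq\ell_L
\end{equation}
for all vertices $v$ and all flags $f=(p,L)$.

To prove that $X$ is flat we use the following well known description of the local model of a lattice chain, see \cite[Chapter 3]{RZ} and \cite{F}.

\begin{lemma}\label{chain}
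Let $(R,\mm)$ be a local ring, $t\in\mm$, and $k\geq2$. Let $\phi_i:N_i\to N_{i+1}$, $i\in\ZZ/k$, be maps of free $R$-modules of rank $d$. Assume that every composition of $k$ consecutive maps is multiplication by $t$, and that the coranks of the $\phi_i$ modulo $\mm$ add up to $d$. Then the scheme of the tuples of lines $\ell_i\subset N_i$ with $\phi_i\ell_i\subseteq\ell_{i+1}$ is flat over $R$.
\end{lemma}

\begin{proof}
Choose a free summand $F_i\subseteq N_i$ which is complementary to $\im\phi_{i-1}$ modulo $\mm$. Map every $F_i$ to $N_j$ by composing fewer than $k$ maps. By Nakayama's Lemma the images generate $N_j$. Their ranks add up to $d$, so $N_j\simeq\bigoplus_iF_i$. Under these identifications $\phi_j$ is multiplication by $t$ on $F_{j+1}$ and the identity on the other summands.

Pass to the $\GG_m^k$-torsor of generators $x_j=(x_{j,i})_i$ of the lines. It is defined by equations $\phi_jx_j=y_jx_{j+1}$, with uniquely determined scalars $y_j$. Set $\xi_i=x_{i-1,i}$. The equations $x_{j,i}=y_jx_{j+1,i}$ for $i\neq j+1$ express all the $x_{j,i}$ in terms of the $\xi_i$ and the $y_j$. The other equations become $(t-y_1\cdots y_k)\xi_i=0$. The entries of the $\xi_i$ generate the unit ideal, because those of $x_j$ do. So the torsor is an open subscheme of $\AAA^d\times\Spec R[y_1,\dots,y_k]/(y_1\cdots y_k-t)$, which is flat over $R$.
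\end{proof}

\begin{lemma}\label{flat}
Over a neighborhood of every admissible point $z\in E_\Gamma$, the scheme $X$ is flat with Hilbert polynomial $h$.
\end{lemma}

\begin{proof}
At the point $z$ we have $\im A_v=\Ker B_v=W_v$ and $\Ker A_v=\im B_v$. Let $f=(p,L)$ be a flag. By \eqref{eqC}, $\Ker C_f$ is contained in $\Ker A_p=\im B_p$, and hence
\begin{equation}\label{kerC}
\Ker C_f=B_p(\Ker B_L)=B_p(W_L)\simeq W_L/W_p.
\end{equation}

We work near a point $(\ell_v)$ of $X$ over $z$. Let $\Sigma$ be the set of the vertices $v$ with $\ell_0\subseteq W_v$ at this point. If $v\notin\Sigma$, then $\ell_v=B_v\ell_0$ in a neighborhood. With this substitution the condition $A_v\ell_v\subseteq\ell_0$ is automatic. If $p\notin\Sigma$, the condition $C_f\ell_p\subseteq\ell_L$ becomes $B_L\ell_0\subseteq\ell_L$, so it is redundant. If $L\notin\Sigma$, then no neighbor of $L$ is in $\Sigma$. Hence we may discard all the factors $v\notin\Sigma$ with $v\neq0$, and all the conditions which involve them.

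By admissibility, $\Sigma$ is empty, or it is a single vertex in $\cL$, or it consists of one vertex $p\in\cP$ and all its neighbors. Consider the last case and a flag $f=(p,L)$. If $C_f\ell_p\neq0$ at our point, then $\ell_L=C_f\ell_p$ in a neighborhood. By \eqref{eqC}, the other two conditions on $\ell_L$ follow from $A_p\ell_p\subseteq\ell_0$ and $B_p\ell_0\subseteq\ell_p$, so we may discard the factor $L$. Two different neighbors $L,L'$ of $p$ satisfy $W_L\cap W_{L'}=W_p$. So by \eqref{kerC} there is at most one $L$ with $C_f\ell_p=0$.

We conclude that $X$ is locally isomorphic to $\PP^{d-1}\times E_\Gamma$, or to the scheme of Lemma~\ref{chain} for a cycle of maps $(A_v,B_v)$ or $(C_f,A_L,B_p)$. In the last cycle all the compositions equal $t_p=m_ft_L$, and the coranks are $\delta_L-\delta_p$, $d-\delta_L$, $\delta_p$. Hence $X$ is flat at all its points over $z$. Since $X$ is proper over $E_\Gamma$, it is flat over a neighborhood of $z$.

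To compute the Hilbert polynomial, fix the value of $(w_v)$ at $z$. The points with this value and with all $t_v=0$ are admissible. They form a connected family, in which $m_f$ and $u_f$ are arbitrary. This family meets the line in $E_\Gamma$ given by $m_f=1$, $u_f=0$, and $t_v=t$ for all $v$. For $t\neq0$ the fiber of $X$ is the twisted diagonal $\{A_v\ell_v=\ell_0\}$. So the Hilbert polynomial at $z$ is $h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $E^\circ$ be the largest open subscheme of $E_\Gamma$ over which $X$ is flat with Hilbert polynomial $h$. It contains the admissible points by Lemma~\ref{flat}.

Let $H'\to H_{d,n}$ be the torsor under $\GG_m^{2(n-1)}$ of the choices of generators $A_v$ of $\cG_{0v}$ and $B_v$ of $\cG_{v0}$, for all vertices $v$. By Proposition~\ref{matrices} the products $A_vB_v$ and $B_vA_v$ are scalar. They are the same scalar $t_v$, as one sees by computing $A_vB_vA_v$. Let $H^\flat\subseteq H'$ be the closed subscheme on which all the pairs $(A_v,B_v)$ have the form \eqref{normal}. The group $\GL_d^{n-1}$ acts on the factors $v\neq0$, and hence on $H'$.

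We claim that the morphism
\begin{equation}\label{action}
\GL_d^{n-1}\times H^\flat\to H',\qquad (g,y)\mapsto g^{-1}y
\end{equation}
is smooth. Its fiber over a point with matrices $A_v,B_v$ consists of the $(g_v)$ such that every pair $(A_vg_v^{-1},g_vB_v)$ has the form \eqref{normal}. Drop the index $v$. Let $A^+$ be formed by the first $\delta$ rows of $A$, and $B^-$ by the last $d-\delta$ columns of $B$, so that $A^+B^-=0$. If $g$ is as required, then $g=\binom{A^+}{\lambda}$ with $\lambda B^-=I$. In particular $A^+$ and $B^-$ have maximal rank. Conversely, assume that they have maximal rank and let $\lambda$ be any left inverse of $B^-$. Then $g=\binom{A^+}{\lambda}$ is invertible and
$$Ag^{-1}=\begin{pmatrix}I&0\\ *&*\end{pmatrix},\qquad gB=\begin{pmatrix}tI&0\\ *&I\end{pmatrix}.$$
Both products of these two matrices equal $tI$, and this forces the form \eqref{normal}. Therefore \eqref{action} is an affine space bundle of rank $\sum\delta_v(d-\delta_v)$ over an open subscheme of $H'$.

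It remains to identify $E^\circ$ with an open subscheme of $H^\flat$. Let $f=(p,L)$ be a flag and let $C$ be a local generator of $\cG_{Lp}$ on $H^\flat$. By Proposition~\ref{matrices}, $A_LC=cA_p$ and $CB_p=c'B_L$ for unique functions $c$ and $c'$. Let $U\subseteq H^\flat$ be the open subscheme where $c$ and $c'$ are units for all flags. On $U$ there is a unique generator $C_f$ for which $c=1$. It solves \eqref{eqC}, so we get a morphism $\Psi:U\to E_\Gamma$. By the definition of $\cG_{uv}$, the universal family on $U$ is contained in the pullback of $X$. Over $\Psi^{-1}(E^\circ)$ both are flat with Hilbert polynomial $h$, so they are equal.

Conversely, consider the family $X$ over $E^\circ$. The matrices $A_v$, $B_v$, $C_f$ are nowhere zero, so by \eqref{eqX} they generate $\cG_{0v}$, $\cG_{v0}$, $\cG_{Lp}$. This gives a morphism $E^\circ\to\Psi^{-1}(E^\circ)$, which is inverse to $\Psi$. We define $\Phi$ by composing with \eqref{action} and with $H'\to H_{d,n}$. The last claim holds because $A_v$ is invertible if and only if $t_v$ is.
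\end{proof}

\begin{cor}\label{monodromy}
Assume that $\Gamma$ is connected and contains a cycle. Then every admissible point of $Z_\Gamma$ is equivalent to a point of $H_{d,n}$.
\end{cor}

\begin{proof}
We may assume that the point lies in $M$. Let $p_1,L_1,\dots,p_k,L_k,p_{k+1}=p_1$ be a cycle and set
$$\mu=\prod_{i=1}^k m_{(p_i,L_i)}\,m_{(p_{i+1},L_i)}^{-1}.$$
By \eqref{eqE} we have $(1-\mu)t_{p_1}=0$. Since $\Gamma$ is connected, all the $t_v$ are zero on the open subscheme of $E_\Gamma$ where $1-\mu$ is invertible. There the equations \eqref{eqE} reduce to $\varphi_f=0$, and they impose no condition on $m_f$ and $u_f$. So this open subscheme is smooth and surjective over $Z_\Gamma\cap M$. The claim follows from Theorem~\ref{local}.
\end{proof}

The proofs of Lemmas~\ref{chain} and \ref{flat} show that the subschemes of $\PP$ obtained in this way have very mild singularities, equivalent to those of $y_1y_2y_3=0$.

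\begin{ex}
Let $d=3$ and let $\Gamma$ be the incidence graph of the Fano plane, with $\delta_p=1$ and $\delta_L=2$. There are $14$ vertices and $21$ flags, so $n=15$. After we normalize four of the points, the admissible locus of $Z_\Gamma$ is defined by the equation $2=0$. Hence it is isomorphic to $\PGL_3$ over $\FF_2$. By Theorem~\ref{local} and the proof of Corollary~\ref{monodromy}, the scheme $H_{3,15}$ has an open subscheme which is smooth over $\FF_2$ of dimension
$$14\cdot9+(8+2\cdot21)-14\cdot4=120.$$
The corresponding CS ideals do not lift to any local ring in which $2\neq0$. For comparison, the main component over $\FF_2$ has dimension $112$.
\end{ex}

\begin{defn}
A collection of data $\Gamma$ is \emph{universal} if each graph in it is connected and contains a cycle, and every singularity type occurs at an admissible point of one of the schemes $Z_\Gamma$.
\end{defn}

\section{Projective spaces of fixed dimension}\label{S3}

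In this section we fix $d\geq3$ and use arrangements of points and lines.

\begin{thm}\label{fixedd}
For every $d\geq3$ there is a universal collection of data $\Gamma$ with this value of $d$. In particular the schemes $H_{d,n}$, $n\geq1$, satisfy Murphy's law.
\end{thm}

We need the scheme-theoretic form of Mn\"ev's theorem, see \cite[Section 1.8]{L}, \cite[Section 3]{V}, and \cite{LV}. An \emph{incidence scheme} parametrizes finitely many distinct marked points and distinct marked lines in $\PP^2_\ZZ$, subject to the following conditions. The first four points are the standard projective frame. For each marked point and each marked line it is prescribed whether or not the point lies on the line. Every marked line contains at least three marked points, and any two marked lines are required to pass through a common marked point. The theorem states that \emph{every singularity type occurs on some incidence scheme}.

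\begin{proof}[Proof of Theorem~\ref{fixedd}]
We take $\delta_p=1$ and $\delta_L=2$ throughout. The type of a smooth point over $\ZZ$, in any characteristic, occurs for the incidence graph of a triangle. So consider a point of an incidence scheme which is not smooth over $\ZZ$.

Allowing the first four points to move amounts to taking a product with $\PGL_3$. After this, forgetting the marked points which lie on no marked line is a smooth morphism. Hence our point is equivalent to an admissible point $z$ of $Z_\Gamma$ for $d=3$, where $\Gamma$ is the incidence graph of the remaining points and lines. The graph is connected, because any two lines have a common neighbor. If all the lines passed through one point, then $\Gamma$ would be a tree and $Z_\Gamma$ would be an iterated projective bundle, hence smooth. Therefore three of the lines form a triangle with marked vertices, and $\Gamma$ contains a cycle.

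Now let $d>3$ and embed the plane in $\PP^{d-1}$. The arrangement remains admissible. Consider a deformation of it over a local ring. The three vertices of the triangle span a plane $\Pi$. Each side is spanned by two vertices, so it lies in $\Pi$. Every other marked line meets the sides in at least two distinct marked points, so it lies in $\Pi$ as well. Finally, every marked point lies on a marked line. Hence, near $z$, the scheme $Z_\Gamma$ for $d$ is a locally trivial bundle over $\Gr(3,d)$ whose fiber is the scheme $Z_\Gamma$ for $3$. So the singularity type does not change. The last claim of the theorem follows from Corollary~\ref{monodromy}.
\end{proof}

Applying the theorem to $\Spec\QQ[\varepsilon]/(\varepsilon^2)$, viewed as the generic point of $\Spec\ZZ[\varepsilon]/(\varepsilon^2)$, and to $\Spec\FF_p$, we obtain:

\begin{cor}
Let $d\geq3$ and let $p$ be a prime. For $n\gg0$, the scheme $H_{d,n}$ has a generically non-reduced component in characteristic $0$, and a component which exists only in characteristic $p$.
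\end{cor}

\section{A fixed number of factors}\label{S4}

In this section we fix the graph and let the dimensions grow.

\begin{thm}\label{fixedn}
There is a universal collection of data $\Gamma$ which all have the same underlying graph. In particular there is an integer $n_0$ such that, for every $n\geq n_0$, the schemes $H_{d,n}$, $d\geq1$, satisfy Murphy's law.
\end{thm}

We will realize the representations of a group by admissible arrangements, in the manner of Dowling geometries. Universality theorems for representation schemes in characteristic $0$, in which the group varies, are due to Kapovich and Millson \cite{KM}. We need one over $\ZZ$ in which the group is fixed. Let $G$ be the group with generators $D,F,V,U,P,Q,R$ and with the following relations:
\begin{itemize}
\item[(a)] $D$ commutes with $F$, $V$, $PDP^{-1}$, $QDQ^{-1}$, and $RDR^{-1}$;
\item[(b)] $U$ commutes with $F$ and with $DUD^{-1}$;
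\item[(c)] $PVP^{-1}=V$ and $(Q^{-1}VQ)(QVQ^{-1})=V$;
\item[(d)] $U\cdot VUV^{-1}=V'U{V'}^{-1}$, where $V'=RVR^{-1}$.
\end{itemize}

\begin{prop}\label{group}
The schemes $\Hom(G,\GL_N)$, $N\geq1$, satisfy Murphy's law.
\end{prop}

\begin{proof}
Let $y$ be a point of $Y=\Spec\ZZ[z_1,\dots,z_r]/(f_1,\dots,f_s)$. We first simplify the equations. Replace $Y$ by $Y\times\AAA^{r+s}$, with new coordinates $z'_i$ and $c_j$, and replace $y$ by the generic point of the fiber over it. Set $z''_i=z_i+z'_i$. Write $f_j(z''-z')=f_j^+-f_j^-$, where $f_j^\pm$ are sums of monomials with coefficient $1$, repetitions being allowed. The equations become $c_j+f_j^+=c_j+f_j^-$. All monomials in $z',z''$ are nonzero at $y$, and so are all the partial sums that start with $c_j$. We introduce a variable for each of these intermediate expressions, and one for the constant $1$, with equation $x\cdot x=x$. So we may assume that $Y$ is a closed subscheme of a torus, defined by equations of the two forms
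$$x_ax_b=x_c,\qquad x_a+x_b=x_c.$$

Next we encode $Y$ by permutations. A \emph{hexagon} is a copy of $\ZZ/6$, with invertible unknowns $\xi_i$ subject to $\xi_{i-1}\xi_{i+1}=\xi_i$. The solutions are the tuples
$$(\xi_0,\dots,\xi_5)=\bigl(\alpha,\ \alpha\beta,\ \beta,\ \alpha^{-1},\ (\alpha\beta)^{-1},\ \beta^{-1}\bigr),$$
with $\alpha$ and $\beta$ arbitrary units. Let $\Omega$ be a disjoint union of hexagons, with some elements labelled, built as follows.
\begin{itemize}
\item For each variable $x_a$, take a hexagon and give the label $a$ to its element $0$.
\item For each equation $x_ax_b=x_c$, take a hexagon and give the labels $a,b,c$ to its elements $0,2,1$.
\item For each equation $x_a+x_b=x_c$, take three hexagons and give the labels $a,b,c$ to their elements $0$. Call these three elements $i,j,k$, and call $(i,j,k)$ a \emph{triple} and $\{i,j\}$ a \emph{pair}.
\end{itemize}
Let $\pi$ be a permutation of $\Omega$ which fixes the unlabelled elements and permutes cyclically the elements with any given label. Let $\kappa$ rotate every hexagon by one step, and let $\rho$ exchange $i$ and $k$ in every triple. Consider the equations $\xi_{\pi(i)}=\xi_i$, the equations of the hexagons, and the equations $\xi_i+\xi_j=\xi_k$ for the triples. They define a subscheme $Y_1\subseteq\GG_m^\Omega$, which is the product of $Y$ and a torus.

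Let $N=|\Omega|$, and let $Y_2$ be the scheme of the following tuples of invertible matrices:
\begin{itemize}
\item $D$ is diagonal, and $D_{ii}^2-D_{jj}^2$ is a unit for $i\neq j$;
\item $F$ is diagonal, $F_{ii}=F_{jj}$ if $\{i,j\}$ is a pair, and $F_{ii}-F_{jj}$ is a unit for all other $i\neq j$;
\item $V=\diag(\xi)$ with $\xi\in Y_1$;
\item $U$ differs from the identity only in the entries $U_{ij}$ with $(i,j,k)$ a triple, and these entries are units;
\item $P,Q,R$ are monomial matrices with permutations $\pi,\kappa,\rho$.
\end{itemize}
The morphism $Y_2\to Y$ is smooth and surjective. These tuples satisfy (a)--(d), so $Y_2$ lies in the subscheme $Y_3\subseteq\Hom(G,\GL_N)$ on which $D$ is diagonal. The conjugation map $\GL_N\times Y_3\to\Hom(G,\GL_N)$ is smooth wherever $D$ has distinct eigenvalues, being a base change of the conjugation map for regular diagonal matrices. So it suffices to prove that $Y_2$ is open in $Y_3$.

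Take a point of $Y_3$ with values in a local ring, whose reduction lies in $Y_2$. We have to show that the point itself lies in $Y_2$. By (a), the matrices $F$, $V$, and $PDP^{-1}$ are diagonal. The identity $(PDP^{-1})P=PD$ then shows that $P$ is monomial with permutation $\pi$. The same argument applies to $Q$ and $R$. Now (c) says that the diagonal $\xi$ of $V$ is $\pi$-invariant and satisfies the equations of the hexagons.

Since $U$ commutes with $F$, it is block diagonal, with a block of size $2$ for each pair and with all other blocks of size $1$. For a pair $\{i,j\}$ the entry $U_{ij}$ is a unit, so $F_{ii}=F_{jj}$. Set $\theta=D_{ii}/D_{jj}$. Since $U$ commutes with $DUD^{-1}$, we have
$$(\theta-1)U_{ij}(U_{ii}-U_{jj})=0,\qquad(\theta-\theta^{-1})U_{ij}U_{ji}=0.$$
So $U_{ii}=U_{jj}$ and $U_{ji}=0$. The diagonal entries of (d) now give $U_{ll}^2=U_{ll}$, hence $U_{ll}=1$, for all $l\in\Omega$. The entry $(i,j)$ of (d) gives $1+\xi_i/\xi_j=\xi_k/\xi_j$. Therefore $\xi\in Y_1$, and the point lies in $Y_2$.
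\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixedn}]
Let $\Delta$ be a finite connected simplicial complex of dimension $2$ with fundamental group $G$, and let $r$ be its number of vertices. The class $\cP$ has an element $p_i$ for every vertex of $\Delta$ and an element $p_{ij}$ for every edge. The class $\cL$ has an element $L_{ij}$ for every edge and an element $L_{ijk}$ for every triangle. The neighbors of $L_{ij}$ are $p_i,p_j,p_{ij}$, and those of $L_{ijk}$ are $p_{ij},p_{jk},p_{ik}$. This graph is connected and contains a cycle. For $N\geq1$ set $d=rN$, $\delta_p=N$, and $\delta_L=2N$.

Write $W_i$ for $W_{p_i}$ and $W_{ij}$ for $W_{p_{ij}}$. Let $Z^\circ\subseteq Z_\Gamma$ be the open subscheme on which $\cO^d=\bigoplus W_i$ and every $W_{ij}$ is complementary to both $W_i$ and $W_j$ in $W_{L_{ij}}=W_i\oplus W_j$. On $Z^\circ$ we have
$$W_{ij}=\{x-\gamma_{ji}x: x\in W_i\}$$
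for isomorphisms $\gamma_{ji}=\gamma_{ij}^{-1}:W_i\to W_j$. For a triangle $ijk$, the sum $W_{ij}+W_{jk}$ is a subbundle of rank $2N$, so it equals $W_{L_{ijk}}$. It contains $W_{ik}$ if and only if $\gamma_{ki}=\gamma_{kj}\gamma_{ji}$. Thus $Z^\circ$ parametrizes a decomposition of $\cO^d$ together with a local system of rank $N$ on $\Delta$. Choosing a spanning tree of $\Delta$, we identify the torsor of bases of the $W_i$ over $Z^\circ$ with
$$\GL_d\times\GL_N^{r-1}\times\Hom(G,\GL_N).$$
By Proposition~\ref{group}, every singularity type occurs on $Z^\circ$ for some $N$.

It remains to check that the points of $Z^\circ$ are admissible. Every vertex $v$ of $\Gamma$ is indexed by a simplex $\sigma_v$ of $\Delta$, and $W_v\subseteq\bigoplus_{i\in\sigma_v}W_i$. Moreover
$$W_{ij}\cap W_i=0,\qquad W_{L_{ijk}}\cap W_i=0,\qquad W_{L_{ijk}}\cap(W_i\oplus W_j)=W_{ij}.$$
Let $u\neq v$ with $W_u\cap W_v\neq0$. If $\sigma_u\cap\sigma_v$ is a vertex $i$, then each of $u,v$ is $p_i$ or of the form $L_{ij}$, and the intersection is $W_i$. If $\sigma_u\cap\sigma_v$ is an edge $ij$, then each of $u,v$ is $p_{ij}$ or a neighbor of $p_{ij}$, and the intersection is $W_{ij}$. Hence the point is admissible.

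The last claim follows from Corollary~\ref{monodromy} and Lemma~\ref{addfactor}, with $n_0=1+|\cP|+|\cL|$.
\end{proof}

\section{The main component}\label{S5}

In this section $\Lambda$ is $\ZZ$ or a prime field, and all schemes are of finite type over $\Lambda$. The main component is integral and flat over $\Lambda$. So any scheme which is equivalent to it at a point is reduced, equidimensional, and flat near that point. We prove the converse.

\begin{thm}\label{maincomp}
Let $Y$ be a reduced and equidimensional scheme, flat over $\Lambda$, and let $y\in Y$. For every $d\geq3$ there exists $n$, and for every $n\geq n_0$ there exists $d$, such that $(Y,y)$ is equivalent to a point of $H^{\main}_{d,n}$.
\end{thm}

We first show that $Y$ may be replaced by an affine chart of a blow-up of affine space. The argument is a variant of Tougeron's implicit function theorem, see \cite[Section 5]{A}.

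\begin{lemma}\label{newton}
Let $(Y,y)$ be as in Theorem~\ref{maincomp}. Then it is equivalent to a point of $\Spec\Lambda[x][g_1/f,\dots,g_c/f]$, for some polynomials $f\neq0$ and $g_1,\dots,g_c$ in $\Lambda[x]=\Lambda[x_1,\dots,x_r]$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is defined by an ideal $I\subset\Lambda[x]$, of height $c$. The fraction field of $\Lambda$ is perfect, so $Y$ is smooth over $\Lambda$ at its generic points. Choose a column $g=(g_1,\dots,g_c)$ of elements which generate $I$ at these points. Its Jacobian matrix $J$ has rank $c$ there. Clearing denominators in a right inverse and multiplying by an adjugate matrix, we find an $r\times c$ matrix $N$ of polynomials with $JN=\delta\cdot\mathrm{Id}$, where $\delta$ is a nonzerodivisor modulo $I$. By prime avoidance there is also a nonzerodivisor $a$ modulo $I$ with $aI\subseteq(g)$. Set $f=a\delta^2$. Then $(g):f^\infty=I$.

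Let $\eta$ be a column of $c$ new variables and set $\phi=x+a\delta N\eta$. Taylor expansion gives
$$g(\phi)=g+f\cdot(\eta+aq),$$
where the entries of $q$ lie in $(\eta)^2$. Since $\phi-x$ is divisible by both $a$ and $\delta$, we also have $f(\phi)=f\varepsilon$ with $\varepsilon\in1+(\eta)$. The map
$$(x,\eta)\mapsto(x',s)=\bigl(\phi,\ (\eta+aq)/\varepsilon\bigr)$$
is defined and \'etale near $\eta=0$. It pulls back $g(x')-f(x')s$ to $g(x)$, and $f(x')$ to a unit times $f(x)$. Saturation commutes with flat pullback. So the preimage of the scheme defined by $(g-fs):f^\infty$ is an open subscheme of $Y\times\AAA^c$ containing $(y,0)$. The ideal $(g-fs):f^\infty$ defines $\Spec\Lambda[x][g/f]$.
\end{proof}

Let $Z$ be a closed subscheme of a smooth affine scheme $M$, with ideal $I$. Its deformation to the normal cone is
$$\cD(Z,M)=\Spec\cO(M)[t,I/t].$$
We say that a point of $\cD(Z,M)$ lies \emph{over} $z\in Z$ if it maps to $(z,0)\in M\times\AAA^1$. The next lemma is a form of the standard fact that the normal cone is intrinsic up to smooth factors.

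\begin{lemma}\label{cone}
Let $Z\subseteq M$ and $Z'\subseteq M'$ be as above, and assume that $(Z,z)$ and $(Z',z')$ are equivalent. Then every point of $\cD(Z,M)$ over $z$ is equivalent to a point of $\cD(Z',M')$ over $z'$.
\end{lemma}

\begin{proof}
The construction of $\cD$ commutes with flat base change of $M$. Let $(W,w)\to(Z,z)$ be smooth. Lifting a standard smooth presentation, we see that near $w$ this morphism is the base change of a smooth morphism $M_1\to M$. So $\cD(W,M_1)\to\cD(Z,M)$ is smooth, and it maps the points over $w$ onto the points over $z$. Hence we may assume that $(Z,z)=(Z',z')$.

We compare both embeddings with the diagonal embedding $Z\subseteq M\times M'$. After shrinking, there is an \'etale map $\psi:M'\to\AAA^k$, and $\psi|_Z$ extends to a map $\chi:M\to\AAA^k$. The map $(\mathrm{id},\psi-\chi):M\times M'\to M\times\AAA^k$ is \'etale, and it identifies $Z\times0$ with $Z$, which is open in the preimage of $Z\times0$. Therefore, near the points over $z$, the scheme $\cD(Z,M\times M')$ is \'etale over
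$$\cD(Z\times0,M\times\AAA^k)=\cD(Z,M)\times\AAA^k,$$
and the two have the same fiber over $z$. The same holds with $M$ and $M'$ exchanged, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{maincomp}]
By Lemma~\ref{newton} we may assume that $Y=\Spec\Lambda[x][g/f]$. If $f(y)\neq0$, then $y$ is a smooth point and its type occurs on $O$. So assume that $f(y)=0$, and let $Z\subseteq\AAA^r$ be defined by $(f,g_1,\dots,g_c)$. The open subscheme of
$$\cD(Z,\AAA^r)=\Spec\Lambda[x][t,f/t,g/t]$$
on which $f/t$ is invertible is $Y\times\GG_m$. Hence $(Y,y)$ is equivalent to a point of $\cD(Z,\AAA^r)$ over some $z\in Z$.

The scheme $Z$ is the base change to $\Lambda$ of a scheme of finite type over $\ZZ$. Take one of the universal collections of Theorems~\ref{fixedd} and \ref{fixedn}. It contains a $\Gamma$ such that, after base change to $\Lambda$, the point $(Z,z)$ is equivalent to an admissible point $z'$ of $Z_\Gamma\cap M$. By Lemma~\ref{cone}, $(Y,y)$ is equivalent to a point of $\cD(Z_\Gamma\cap M,M)$ over $z'$.

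Let $E^{\main}$ be the scheme-theoretic closure, in $E_\Gamma\otimes\Lambda$, of the locus where all the $t_v$ are invertible. On this locus the equations \eqref{eqE} read $m_f=t_p/t_L$ and $u_f=\varphi_f/t_L$. So the coordinate ring of $E^{\main}$ is the subring of $\cO(M)[t_v^{\pm1}]$ generated over $\cO(M)$ by the $t_v$, the $(t_p/t_L)^{\pm1}$, and the entries of the $\varphi_f/t_L$. Let $t$ be one of the $t_v$. Since $\Gamma$ is connected, all the ratios $t_v/t$ are units of this ring. Therefore
$$E^{\main}\simeq\cD(Z_\Gamma\cap M,M)\times\GG_m^{n-2}.$$
The points over $z'$ are admissible, so they lie in $E^\circ$. Scheme-theoretic closure commutes with flat base change. Hence, by Theorem~\ref{local},
$$\Phi^{-1}(H^{\main}_{d,n})=\GL_d^{n-1}\times(E^{\main}\cap E^\circ),$$
and $(Y,y)$ is equivalent to a point of $H^{\main}_{d,n}$. To pass from $n_0$ to a larger $n$ we use Lemma~\ref{addfactor}.
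\end{proof}

In particular, for $d\geq3$ and $n\gg0$ the main component is neither normal nor Cohen-Macaulay. Its normalization is not Cohen-Macaulay either, since the theorem applies to normal varieties which are not Cohen-Macaulay.

We conclude with a compactification of $\PGL_d^n/\PGL_d$ which can be defined without Hilbert schemes. Let $\cK_{d,n}$ be the closure in $\prod_{u\neq v}\PP(\Mat_d)$ of the set of tuples $(g_ug_v^{-1})_{u\neq v}$, with $g_1,\dots,g_n\in\GL_d$.

\begin{cor}
Let $d\geq3$ and let $(Y,y)$ be as in Theorem~\ref{maincomp}. Then $(Y,y)$ is equivalent to a point of $\cK_{d,n}$ for some $n$.
\end{cor}

\begin{proof}
Let $\cG_{uv}\subset\Mat_d(\cO)$ be the tautological line bundles on $\cK_{d,n}$, and let $\cG_{uu}$ consist of the scalar matrices. The inclusions $\cG_{uv}\cG_{vw}\subseteq\cG_{uw}$ hold on a dense open subset of the integral scheme $\cK_{d,n}$, hence everywhere. These inclusions are all that we used to construct $H^\flat$, the smooth morphism \eqref{action}, and $\Psi$. So we get in the same way a scheme $\cK^\flat$, a smooth morphism $\GL_d^{n-1}\times\cK^\flat\to\cK_{d,n}$, and a morphism $\Psi$ from an open subscheme of $\cK^\flat$ to $E^{\main}$. On the other hand, Proposition~\ref{matrices} gives a morphism $H^{\main}_{d,n}\to\cK_{d,n}$, and hence a morphism $E^{\main}\cap E^\circ\to\Psi^{-1}(E^\circ)$. The two morphisms are inverse to each other where all the $t_v$ are invertible, and this locus is scheme-theoretically dense on both sides. So $E^{\main}\cap E^\circ$ is isomorphic to an open subscheme of $\cK^\flat$. The claim follows from the proof of Theorem~\ref{maincomp}.
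\end{proof}

\end{document}
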